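\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\Large The strongly indefinite Choquard equation with upper critical exponent in all dimensions $N\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
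\maketitle

\begin{abstract}
We study the Choquard equation
$$-\Delta u+V(x)u=\frac1{2_\mu^*}\left(\int_{\R^N}\frac{G(y,u)}{|x-y|^{\mu}}dy\right)\partial_uG(x,u)\quad\mbox{in }\R^N,$$
where $N\geq3$, $0<\mu<N$, $G=K(x)|u|^{2_\mu^*}+F(x,u)$, the coefficients are periodic and $0$ belongs to a spectral gap of $-\Delta+V$. Gao and Yang found one solution when $\mu<4\leq N$, $F>0$ for $u\ne0$, and $K$ has a flat maximum point at which $V$ is negative. We extend their theorem to all $\mu\in(0,N)$ and to $F=0$. Our main result includes $N=3$ and needs no condition at the maximum points of $K$. If $F=0$ and $\mu<4$, there are infinitely many solutions, with unbounded energies, for every $K$ and an open dense set of $V$, and also for every $V$ and an open dense set of $K$.
\end{abstract}

\section{\large Introduction and main results}

The subject of this paper is the nonlocal problem
\begin{equation}\label{CE}
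\left\{\begin{array}{l}
\displaystyle-\Delta u+V(x)u=\frac1{2_\mu^*}\left(\int_{\R^N}\frac{G(y,u)}{|x-y|^{\mu}}dy\right)g(x,u)\quad\mbox{in }\R^N,\\
u\in H^1(\R^N),
\end{array}\right.
\end{equation}
where $N\geq3$, $0<\mu<N$, $2_\mu^*=\frac{2N-\mu}{N-2}$ and
$$G(x,u)=K(x)|u|^{2_\mu^*}+F(x,u),\qquad g=\partial_uG,\qquad F(x,u)=\int_0^uf(x,s)ds.$$
Equations of this kind come from Pekar's theory of the polaron \cite{Pe} and Choquard's model of a one-component plasma \cite{L}; see \cite{MS} for a survey. Their variational treatment rests on the Hardy-Littlewood-Sobolev inequality \cite{LL}.

\begin{Prop}\label{HLS}
If $s,t>1$ and $1/s+1/t+\mu/N=2$, then
$$\int_{\R^N}\int_{\R^N}\frac{|\va(x)\psi(y)|}{|x-y|^\mu}dxdy\leq C(N,\mu,s)|\va|_s|\psi|_t .$$
\end{Prop}

Thus $2_\mu^*$ is the largest power for which the convolution energy is finite on $H^1(\R^N)$. At this exponent existence depends on the coefficients. For $V=K=1$ and $f=0$, the Poho\v{z}aev identity excludes nontrivial solutions, see \cite{GY}.

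For periodic $V$ with $0$ in a spectral gap, the subcritical Choquard equation was solved in \cite{BJS,AC}. Ground states and infinitely many solutions were later obtained in \cite{QRT,LRT}. The local equation with the Sobolev exponent $2^*=\frac{2N}{N-2}$ was treated for $N\geq4$ by Chabrowski and Szulkin \cite{CS}. Gao and Yang \cite{GY} then studied \eqref{CE} under the following assumptions, where periodic means $\Z^N$-periodic in $x$.
\begin{itemize}
\item[$(K_1)$] $V$, $K$, $f$ are continuous and periodic, and $K>0$.
\item[$(K_2)$] $|f(x,u)|\leq c(|u|^{q_1-1}+|u|^{q_2-1})$ with $\frac{2N-\mu}N<q_1\leq q_2<2_\mu^*$.
\item[$(K_3)$] $0<\vartheta F(x,u)\leq uf(x,u)$ for $u\neq0$, with some $\vartheta>1$.
\item[$(K_4)$] $0\notin\sigma(-\Delta+V)$ and $\inf\sigma(-\Delta+V)<0$.
\end{itemize}
They obtained one nontrivial solution if $\mu<4\leq N$ and, at a maximum point $x_0$ of $K$, one has $V(x_0)<0$ and $K(x)-K(x_0)=o(|x-x_0|^2)$. They left open both the dimension $N=3$ and the pure critical case $f=0$. The later results at the upper critical exponent that we know of concern a nonnegative linear part. Among them are the multibump solutions of \cite{XZ}, the solutions with many bubbles of \cite{GMYZ} for symmetric potentials in $\R^6$, and the Robin function criterion of \cite{Ga} on bounded domains of $\R^3$.

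We first extend the theorem of \cite{GY}. We replace $(K_3)$ by the weaker assumption
\begin{itemize}
\item[$(K_3^*)$] $F\geq0$ and $\theta G(x,u)\leq ug(x,u)$ for some $\theta>1$,
\end{itemize}
which allows $f=0$. Let $\Gamma(x,y)$ be the kernel of $(-\Delta+V)^{-1}$. For $N=3$ let $H(x,y)=\Gamma(x,y)-\frac1{4\pi|x-y|}$ be its regular part.

\begin{thm}\label{T1}
Let $0<\mu<N$, assume $(K_1)$, $(K_2)$, $(K_3^*)$, $(K_4)$, and let $x_0$ be a maximum point of $K$. Then \eqref{CE} has a nontrivial solution in each of the following cases:
\begin{itemize}
\item[(a)] $N\geq5$, $V(x_0)<0$ and $K(x)-K(x_0)=o(|x-x_0|^2)$;
\item[(b)] $N=4$, $V(x_0)<0$ and $K(x)-K(x_0)=O(|x-x_0|^2)$;
\item[(c)] $N=3$, $H(x_0,x_0)>0$ and $K(x)-K(x_0)=o(|x-x_0|)$.
\end{itemize}
\end{thm}

Conditions (a)--(c) push a minimax level below the compactness threshold. Our main purpose is to dispense with all such conditions by working at very high energies. For this we prescribe the behavior of $g$ at $u=0$.
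\begin{itemize}
\item[$(K_5)$] $\partial_ug$ exists and is continuous near $u=0$. There are $r\in(2,2^*)$ and a continuous periodic $b>0$ such that $\partial_ug(x,u)/|u|^{r-2}\to r(r-1)b(x)$ as $u\to0$, uniformly in $x$.
\end{itemize}
If $\mu<4$, which is automatic for $N=3,4$, then $(K_5)$ holds for $f=0$ with $r=2_\mu^*$ and $b=K$. It also holds for $f=|u|^{q-2}u$, $2<q<2_\mu^*$, with $r=q$ and $b=1/q$. Let $\cg\subset H^1(\R^N)$ be the set of ground states, that is, of nontrivial solutions of least energy, of the local and subcritical equation
\begin{equation}\label{LE}
-\Delta v+V(x)v=b(x)|v|^{r-2}v\quad\mbox{in }\R^N.
\end{equation}

\begin{thm}\label{T2}
Let $N\geq3$ and $0<\mu<N$. Assume $(K_1)$, $(K_2)$, $(K_5)$ and $0\notin\sigma(-\Delta+V)$. If $\cg$ has a compact connected component, then \eqref{CE} has a sequence of solutions that tend to $0$ uniformly and whose energies tend to $+\infty$.
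\end{thm}

The hypothesis on $\cg$ fails only if every ground state is joined to infinity by a continuum of ground states. We prove that this is exceptional, and so obtain our main result. Let $C^m_{per}$ be the Banach space of periodic $C^m$ functions, and $\mathcal V^m=\{V\in C^m_{per}:0\notin\sigma(-\Delta+V)\}$. The potentials satisfying $(K_4)$ form an open subset of $\mathcal V^m$.

\begin{thm}\label{T3}
Let $N\geq3$, $0<\mu<\min\{4,N\}$ and $m\in\{0,1,2,\dots\}$.
\begin{itemize}
\item[(i)] Let $K$ and $f$ satisfy $(K_1)$, $(K_2)$ and $(K_5)$; for instance, let $f=0$. Then, for all $V$ in an open dense subset of $\mathcal V^m$, problem \eqref{CE} has infinitely many solutions, with unbounded energies.
\item[(ii)] Let $V\in\mathcal V^0$ and $f=0$. Then the same conclusion holds for all $K$ in an open dense subset of $\{K\in C^m_{per}:K>0\}$.
\end{itemize}
\end{thm}

\begin{Rem}
(i) In particular, for every $\mu\in(0,3)$ the equation $-\Delta u+Vu=(|x|^{-\mu}*|u|^{6-\mu})|u|^{4-\mu}u$ in $\R^3$ has infinitely many geometrically distinct solutions for an open dense set of the potentials satisfying $(K_4)$.

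(ii) The example $V=K=1$, $f=0$ shows that the hypothesis on $\cg$ cannot be removed from Theorem \ref{T2}, nor the exceptional sets from Theorem \ref{T3}. We do not know whether there are exceptions satisfying $(K_4)$.

(iii) It is suggested in \cite{GY} that $0\leq F\leq uf$ should suffice in place of $(K_3)$. This condition gives $ug-G\geq(2_\mu^*-1)K|u|^{2_\mu^*}$, so it implies $(K_3^*)$ whenever $\liminf_{u\to0}\inf_xug/G>1$. Theorem \ref{T1} confirms the suggestion in that case. We do not settle the case where the lower limit equals $1$.
\end{Rem}

\begin{Rem}
The idea of Theorem \ref{T2} is as follows. Since $\mu<N$, a large cloud of bumps generates a large and slowly varying Riesz potential, to which each single bump contributes very little. After scaling, each bump therefore almost solves \eqref{LE}, and the critical growth plays no role.

Several tools come from earlier work. Variational gluing is due to S\'er\'e \cite{Se} and Coti Zelati and Rabinowitz \cite{CR}, and its dual version in a spectral gap to Alama and Li \cite{AL}. The use of the number of bumps as the large parameter is due to Wei and Yan \cite{WY}, and one constraint per bump is used in \cite{CPS}. Linearizing the convolution term by an auxiliary field is classical in polaron theory. The gluing theorems for nonlocal equations in \cite{AC2,Liu} start from a solution of the nonlocal equation itself, which is not available here. Our genericity proof is a transversality argument in the tradition of \cite{ST}. Such an argument appears in \cite{X} for perturbations whose period cell may be enlarged, whereas here the period is fixed. Condition (c) is the analogue of the criteria in \cite{Dr,Ga}.
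\end{Rem}

Section 2 contains the linking argument and the proof of Theorem \ref{T1}. In Section 3 we study the ground states of \eqref{LE}. Theorems \ref{T2} and \ref{T3} are proved in Section 4.

\section{\large Linking geometry and $(PS)_c$ sequences}

We write $p=2_\mu^*$ and $s'=s/(s-1)$. The norms of $L^s(\R^N)$ and $E=H^1(\R^N)$ are $|\cdot|_s$ and $\|\cdot\|$. Put
$$I(x)=|x|^{-\mu},\qquad D(\va,\psi)=\int(I*\va)\psi,\qquad D(\va)=D(\va,\va).$$
By the semigroup property of the Riesz kernel, $D$ is an inner product on $L^{2N/(2N-\mu)}$. The operator $\cl=-\Delta+V$ is an isomorphism from $E$ to $H^{-1}$, and we set
$$Q(u)=\int(|\nabla u|^2+Vu^2),\qquad Q^*(h,\tilde h)=\int h\,\cl^{-1}\tilde h,\qquad Q^*(h)=Q^*(h,h).$$
Since $V$ is bounded and $0\notin\sigma(\cl)$, the kernel $\Gamma$ is continuous off the diagonal, and for some $\alpha>0$
\begin{equation}\label{Green}
|\Gamma(x,y)|\leq C|x-y|^{2-N}e^{-2\alpha|x-y|},
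\end{equation}
see \cite[Section B.7]{Si}. The energy functional of \eqref{CE} is
$$J_K(u)=\frac12Q(u)-\Phi(u),\qquad\Phi(u)=\frac1{2p}D(G(\cdot,u)).$$

In the rest of this section we assume $(K_1)$, $(K_2)$, $(K_3^*)$ and $(K_4)$. Let $E=E^-\oplus E^+$ be the spectral decomposition of $\cl$. The first lemma follows the argument of \cite{GY}.

\begin{lem}\label{link}
If $Q(z_0)>0$, then $J_K$ has a bounded $(PS)_c$ sequence with $0<c\leq\sup_{E^-\oplus\R z_0}J_K$.
\end{lem}
\begin{proof}
The functional $\Phi$ is nonnegative, and weakly sequentially lower semicontinuous by Fatou's lemma. Let $u_n\rightharpoonup u$ and $\va\in C_0^\infty$. In $L^{2N/(2N-\mu)}$ we have $G(\cdot,u_n)\rightharpoonup G(\cdot,u)$ and $g(\cdot,u_n)\va\to g(\cdot,u)\va$. Hence $\Phi'$ is weakly sequentially continuous.

Since $\Phi(u)\leq C(\|u\|^{2q_1}+\|u\|^{2p})$, the infimum of $J_K$ on a small sphere of $E^+$ is positive. Also $J_K\leq0$ on $E^-$. No sequence in $\{u\in E^-\oplus\R z_0:\|u\|=1,\ Q(u)\geq0\}$ tends weakly to $0$, because its components in $\R z_0^+$ stay away from $0$. So $D(K|u|^p)$ has a positive lower bound on this set. As $2p\Phi(u)\geq D(K|u|^p)$, we get $J_K\leq0$ outside a ball of $E^-\oplus\R z_0$. These are the hypotheses of the generalized linking theorem (\cite{KS}, see also \cite[Chapter 6]{Wi}), which gives a $(PS)_c$ sequence $\{u_n\}$ with $c$ as stated.

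Let $X_n=D(G(\cdot,u_n),u_ng(\cdot,u_n))$. Computing $J_K(u_n)-\frac12J_K'(u_n)u_n$ and using $(K_3^*)$, we find
$$D(G(\cdot,u_n))\leq X_n\leq C+o(1)\|u_n\|.$$
We have $|g|^{s'}\leq Cug$, with $s=p$ for $|u|\geq1$ and $s=q_1$ for $|u|\leq1$. By the H\"older and Cauchy-Schwarz inequalities,
$$|\Phi'(u_n)\va|\leq C\sum_{s=q_1,p}X_n^{1/s'}D(G(\cdot,u_n),|\va|^s)^{1/s}\leq C\sum_{s=q_1,p}X_n^{1-\frac1{2s}}\|\va\|.$$
Thus $\|u_n\|\leq C\|\cl u_n\|_{H^{-1}}\leq C(1+X_n)\leq C+o(1)\|u_n\|$.
\end{proof}

Let $S_{H,L}=\inf|\nabla u|_2^2/D(|u|^p)^{1/p}$, taken over $D^{1,2}(\R^N)\setminus\{0\}$, and put
$$S_K=|K|_\infty^{-2/p}S_{H,L},\qquad c_K=\frac{p-1}{2p}S_K^{p/(p-1)}.$$

\begin{lem}\label{nonvan}
A bounded $(PS)_c$ sequence with $0<c<c_K$ satisfies $\limsup_n\sup_y\int_{B(y,1)}u_n^2>0$.
\end{lem}
\begin{proof}
Otherwise $u_n\to0$ in $L^s$ for $2<s<2^*$, by Lions' lemma \cite[Lemma 1.21]{Wi}. By $(K_2)$ and Proposition \ref{HLS}, all terms of $J_K(u_n)$ and $J_K'(u_n)$ containing $F$ or $f$ tend to $0$. In particular $\cl u_n=h_n+o(1)$ in $H^{-1}$, where $h_n=(I*K|u_n|^p)K|u_n|^{p-2}u_n$.

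Now $|u_n|^p\to0$ in $L^s$ for $s$ slightly below $\frac{2N}{2N-\mu}$, and $|u_n|^{p-1}$ is bounded in $L^{2N/(N-\mu+2)}$. Hence $h_n\to0$ in $L^t$ for $t$ slightly below $\frac{2N}{N+2}$. By \eqref{Green} and Young's inequality, $\cl^{-1}$ maps $L^t$ boundedly into $L^2$, so $|u_n|_2\to0$. It follows that $|\nabla u_n|_2^2$ and $D(K|u_n|^p)$ both tend to $l=\frac{2p}{p-1}c>0$. Then $S_Kl^{1/p}\leq l$, that is, $c\geq c_K$, a contradiction.
\end{proof}

\begin{lem}\label{level}
In each of the cases (a)--(c) there is $z_0\in E$ with $Q(z_0)>0$ and $\sup_{E^-\oplus\R z_0}J_K<c_K$.
\end{lem}
\begin{proof}
Let $x_0=0$. Let $U_\vr$ be the Aubin-Talenti functions centered at $0$, so that $h_0:=U_\vr^{2^*-1}=-\Delta U_\vr$ and $\int U_\vr^{2^*}=S^{N/2}$, where $S$ is the Sobolev constant. They attain $S_{H,L}$, and $I*U_\vr^p=c_0U_\vr^{2^*-p}$ for a constant $c_0$, see \cite{GY}. Thus $S_{H,L}=S^{N/2}(c_0S^{N/2})^{-1/p}$. Put $h=(K/K(0))^{1/p}h_0$. For $u\in E$, the H\"older and Cauchy-Schwarz inequalities give
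$$\Big(\int hu\Big)^2\leq S^{N/p'}\Big(\frac{D(U_\vr^p,K|u|^p)}{c_0K(0)}\Big)^{2/p}\leq S^{N/2}S_KD(K|u|^p)^{1/p}.$$
Suppose that
\begin{equation}\label{goal}
Q^*(h)>S^{N/2},
\end{equation}
and let $z_0=\cl^{-1}h$, so that $Q(z_0)=Q^*(h)>0$. For $u=tz_0+w$ with $w\in E^-$,
$$Q(u)=2t\int hu-t^2Q^*(h)+Q(w)\leq\frac{(\int hu)^2}{Q^*(h)}\leq\lambda D(K|u|^p)^{1/p},\qquad\lambda=\frac{S^{N/2}S_K}{Q^*(h)}<S_K.$$
Hence $J_K(u)\leq\frac{p-1}{2p}\lambda^{p/(p-1)}<c_K$. It remains to prove \eqref{goal} for small $\vr$.

By \eqref{Green}, $|\cl^{-1}(h+h_0)|\leq CU_\vr$. Therefore
$$|Q^*(h)-Q^*(h_0)|\leq C\int(K(0)-K)U_\vr^{2^*},$$
which is $o(\vr^2)$, $O(\vr^2)$ and $o(\vr)$ in the cases (a), (b) and (c) respectively.

If $N=3$, then $H(x,y)=-\int\frac{V(\xi)\Gamma(\xi,y)}{4\pi|x-\xi|}d\xi$ is bounded and continuous. So
$$Q^*(h_0)-S^{3/2}=\iint H(x,y)h_0(x)h_0(y)\,dxdy=(H(0,0)+o(1))|h_0|_1^2.$$
Since $|h_0|_1^2$ is a positive multiple of $\vr$, \eqref{goal} follows.

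If $N\geq4$, let $u_\vr=\psi U_\vr$, where $\psi\in C_0^\infty(B(0,\delta))$ equals $1$ near $0$. Then
$$Q^*(h_0)=S^{N/2}-|\nabla(U_\vr-u_\vr)|_2^2-\int Vu_\vr^2+Q^*(h_0-\cl u_\vr).$$
Here $|\nabla(U_\vr-u_\vr)|_2^2=O(\vr^{N-2})$, and by the Sobolev and H\"older inequalities
$$\|h_0-\cl u_\vr\|_{H^{-1}}\leq|\nabla(U_\vr-u_\vr)|_2+C\delta|u_\vr|_2.$$
For a small fixed $\delta$ we obtain $Q^*(h_0)\geq S^{N/2}+\frac12|V(0)||u_\vr|_2^2-O(\vr^{N-2})$. Finally, $|u_\vr|_2^2\geq c\vr^2$ if $N\geq5$, and $|u_\vr|_2^2\geq c\vr^2|\ln\vr|$ if $N=4$, see \cite{BN}. This proves \eqref{goal}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} The three lemmas give a bounded $(PS)$ sequence that does not vanish. After translations by elements of $\Z^N$, a subsequence has a nonzero weak limit. This limit is a critical point, because $J_K'$ is weakly sequentially continuous. \hfill$\Box$

\section{\large Ground states of the local equation}

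From now on $V\in\mathcal V^0$, $b\in C^0_{per}$ is positive, $2<r<2^*$ and $\gamma=r/(r-2)$. Existence and compactness of ground states of \eqref{LE} are well known, see for example \cite{Pa}. We need them in dual form. On $L^{r'}$ we use the norm $\|h\|_b=(\int b^{1-r'}|h|^{r'})^{1/r'}$, and we set
$$\beta=\sup\{Q^*(h):\|h\|_b=1\}\in(0,\infty).$$
Let $\cm$ be the set of maximizers. We call $\{h_n\}$ maximizing if $\|h_n\|_b\to1$ and $Q^*(h_n)\to\beta$.

\begin{lem}\label{comp}
After translations by elements of $\Z^N$, a maximizing sequence has a subsequence that converges in $L^{r'}$ to a point of $\cm$.
\end{lem}
\begin{proof}
The functions $\cl^{-1}h_n$ are bounded in $E$ and do not tend to $0$ in $L^r$. By Lions' lemma we may assume that $h_n\rightharpoonup h\neq0$. If $\chi$ is the indicator of a ball, then $\chi\cl^{-1}:L^{r'}\to L^r$ is compact. Writing $Q^*(h_n)=Q^*(\chi h_n,(2-\chi)h_n)+Q^*((1-\chi)h_n)$, we get
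$$\beta\leq Q^*(\chi h,(2-\chi)h)+\beta(1-\|\chi h\|_b^{r'})^{2/r'}.$$
Letting the ball grow gives $1\leq\|h\|_b^2+(1-\|h\|_b^{r'})^{2/r'}$. Since $r'<2$, we conclude that $\|h\|_b=1$, so the convergence is strong.
\end{proof}

If $v\neq0$ solves \eqref{LE} and $h=b|v|^{r-2}v$, then $Q^*(h)=\|h\|_b^{r'}$, and the energy of $v$ is $\frac1{2\gamma}\|h\|_b^{r'}\geq\frac1{2\gamma}\beta^{-\gamma}$. Equality holds exactly when $h/\|h\|_b\in\cm$. Conversely, each $h\in\cm$ satisfies $\cl^{-1}h=\beta b^{1-r'}|h|^{r'-2}h$. Therefore
\begin{equation}\label{homeo}
h\mapsto v=\beta^{-\frac{r-1}{r-2}}\cl^{-1}h
\end{equation}
is a homeomorphism of $\cm$ onto $\cg$.

\begin{lem}\label{sep}
(i) Suppose that $\cg$ has a compact component. Then there are a nonempty compact set $\cc\subset\cm$ and $\delta\in(0,\frac14)$ with two properties: $Q^*(h)\geq\beta/2$ if $\dist(h,\cc)\leq\delta$; and every maximizing sequence with $\dist(h_n,\cc)\leq2\delta$ satisfies $\dist(h_n,\cc)\to0$.

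(ii) Suppose that all components of $\cg$ are compact. Then, for all $(\tilde V,\tilde b)$ near $(V,b)$ in $C^0_{per}\times C^0_{per}$, the set of ground states has a compact component.
\end{lem}
\begin{proof}
A sequence that stays within distance $\frac12$ of a compact subset of the unit sphere has no weakly null subsequence. If it is maximizing, the translations in Lemma \ref{comp} are therefore bounded, and it is precompact. In particular $\cm$ is locally compact. In a locally compact metric space, every compact component lies in a compact open set. Taking such a set for $\cc$, and $\delta$ small with $2\delta<\dist(\cc,\cm\setminus\cc)$, we obtain (i).

In case (ii), $\cm$ is the union of an increasing sequence of compact open sets. By Lemma \ref{comp}, the translates of one of them cover $\cm$. Take this one for $\cc$, with $\delta$ as before. If $(V_n,b_n)\to(V,b)$ uniformly, then any choice of $h_n$ from the corresponding sets $\cm_n$ is maximizing for $(V,b)$. So, for large $n$, the set $\{h\in\cm_n:\dist(h,\cc)\leq\delta\}$ is nonempty and has no point at distance exactly $\delta$. It is thus open in $\cm_n$, and it is compact by the argument above. Its components are compact components of $\cm_n$.
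\end{proof}

We now vary one coefficient, denoted by $a$, and keep the other fixed. Either $a=V$ ranges over $\mathcal A=\mathcal V^m$, or $a=b$ ranges over $\mathcal A=\{b\in C^m_{per}:b>0\}$.

\begin{Prop}\label{gen}
For all $a$ in a residual subset of $\mathcal A$, every component of $\cg$ is a single point.
\end{Prop}

By elliptic regularity, each solution $v\in E$ of \eqref{LE} belongs to the separable Banach space $X$ of continuous $L^2$ functions that vanish at infinity, normed by $|\cdot|_2+|\cdot|_\infty$. Moreover
\begin{equation}\label{loc}
|v(x)|+|\nabla v(x)|\leq C_v|v|_{L^2(B(x,1))}.
\end{equation}
So for $s\geq2$ the function $P_sv=\sum_{z\in\Z^N}|v(\cdot+z)|^s$ is continuous on $\T^N=\R^N/\Z^N$. We shall show that, generically, $P_sv$ is the same for all ground states, for an unbounded sequence of exponents $s$.

The operator $\cl_v=\cl-(r-1)b|v|^{r-2}$ has the same essential spectrum as $\cl$. Its kernel $Y_v\subset X$ is therefore finite dimensional. If $\pi_v$ is the orthogonal projection of $L^2$ onto $Y_v$, then $\rr_v=(\cl_v+\pi_v)^{-1}$ is bounded from $L^2$ to $H^2$. Put $\xi_v=-v$ if $a=V$, and $\xi_v=|v|^{r-2}v$ if $a=b$.

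\begin{lem}\label{rank}
Let $s\geq2$, and let $v_1,v_2$ be solutions of \eqref{LE} with $P_sv_1=P_sv_2$ and $P_{s+r-2}v_1\neq P_{s+r-2}v_2$. Then the bilinear form
$$\cb(\eta,\chi)=\sum_{j=1}^2(-1)^j\int\chi|v_j|^{s-2}v_j\,\rr_{v_j}(\eta\xi_{v_j})$$
has infinite rank on the space of trigonometric polynomials.
\end{lem}
\begin{proof}
For $k\in2\pi\Z^N$ let $e_k=e^{ik\cdot x}$. Let $\langle\cdot\rangle_n$ denote the mean over those $k$ with $n\leq|k|<2n$. We first claim that, for a solution $v$ and real $\va,\psi\in E$, as $n\to\infty$,
\begin{equation}\label{symbol}
\Big\langle|k|^4\int\psi\bar e_k\rr_v(e_k\va)\Big\rangle_n=\langle|k|^2\rangle_n\int\psi\va+\Big(\frac4N-1\Big)\int\nabla\psi\cdot\nabla\va-\int\big(V-(r-1)b|v|^{r-2}\big)\psi\va+o(1).
\end{equation}
The operator $S_k=\bar e_k(1-\Delta)^{-1}e_k$ is the Fourier multiplier $\lambda_k(\nu)=(1+|\nu+k|^2)^{-1}$. With $t=1+|\nu|^2+2k\cdot\nu$ we have $|k|^4\lambda_k-|k|^2=-t+t^2\lambda_k$. By the symmetries of the lattice, $\langle k\cdot\nu\rangle_n=0$ and $\langle(k\cdot\nu)^2/|k|^2\rangle_n=|\nu|^2/N$. Hence, for fixed $\nu$,
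$$\langle|k|^4\lambda_k-|k|^2\rangle_n\to\Big(\frac4N-1\Big)|\nu|^2-1,\qquad\langle(|k|^2\lambda_k-1)^2\rangle_n\to0.$$
Both means are bounded in modulus by $C(1+|\nu|^2)$. For $|\nu|\leq n/2$ this follows from $|k|^2\lambda_k\leq4$. For $|\nu|>n/2$ it follows from $\langle\lambda_k^2\rangle_n\leq\langle\lambda_k\rangle_n\leq Cn^{-2}$, which holds for all $\nu$ because $N\geq3$. By dominated convergence,
\begin{gather}
\Big\langle|k|^4\int\psi S_k\va-|k|^2\int\psi\va\Big\rangle_n\to\Big(\frac4N-1\Big)\int\nabla\psi\cdot\nabla\va-\int\psi\va,\label{s1}\\
\Big\langle\big||k|^2S_k\va-\va\big|_2^2\Big\rangle_n\to0.\label{s2}
\end{gather}
Put $q=V-1-(r-1)b|v|^{r-2}$, $Z_k=q+\bar e_k\pi_ve_k$ and $R_k=\bar e_k\rr_ve_k$. These operators are uniformly bounded on $L^2$. As $|k|\to\infty$, we have $Z_k\to q$ and $R_k=(1-R_kZ_k)S_k\to0$ strongly. The resolvent identity reads
$$R_k-S_k=-S_k(Z_k-Z_kR_kZ_k)S_k.$$
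Applying \eqref{s2} to $\va$ and to $\psi$, we get $\langle|k|^4\int\psi(R_k-S_k)\va\rangle_n\to-\int q\psi\va$. Together with \eqref{s1}, this proves \eqref{symbol}.

Now suppose that $\cb$ has finite rank. We have $\cb(\eta,\chi)=\int_{\T^N}\chi\,T\eta$, where $T\eta$ is the periodization of $\sum_j(-1)^j|v_j|^{s-2}v_j\rr_{v_j}(\eta\xi_{v_j})$. By \eqref{loc} and the Cauchy-Schwarz inequality, $T$ is bounded from $L^2(\T^N)$ to $H^1(\T^N)$. So $T$ is a finite sum of operators $(\cdot,\phi_i)_{L^2}\tilde\phi_i$ with $\phi_i\in L^2(\T^N)$ and $\tilde\phi_i\in H^1(\T^N)$. For a real trigonometric polynomial $\chi$, Parseval's identity then gives $\sum_k|k||\cb(e_k,\chi\bar e_k)|<\infty$. As $N\geq3$, it follows that
$$\langle|k|^4\cb(e_k,\chi\bar e_k)\rangle_n\to0.$$

We compare this with \eqref{symbol} for $\psi=\chi|v_j|^{s-2}v_j$ and $\va=\xi_{v_j}$. Put $P=P_{s+r-2}v_2-P_{s+r-2}v_1$. If $a=b$, the coefficient of $\langle|k|^2\rangle_n$ is $\int_{\T^N}\chi P$, and it must vanish. If $a=V$, then by \eqref{LE} the right side of \eqref{symbol} equals
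$$-\langle|k|^2\rangle_n\int\chi|v_j|^s+\frac4N\int\chi V|v_j|^s-\Big(\frac4N+r-2\Big)\int\chi b|v_j|^{s+r-2}+o(1).$$
The first two terms are the same for $j=1,2$, so $\int_{\T^N}\chi bP=0$. Since $\chi$ is arbitrary, $P=0$ in both cases, a contradiction.
\end{proof}

\noindent{\bf Proof of Proposition \ref{gen}.} Let $s_0=2$ if $a=V$ and $s_0=r$ if $a=b$. Put $s_j=s_0+j(r-2)$.

\emph{Step 1: for $a$ in a residual set, $P_{s_0}$ is constant on $\cg$.} Fix a real trigonometric polynomial $\eta$. The function $t\mapsto\beta(a+t\eta)$ is locally Lipschitz, hence differentiable almost everywhere. Consider a point of differentiability and a maximizer $h$ at that point. The quotient $Q^*(h)/\|h\|_b^2$ is smooth in $t$ and touches $\beta$ from below, so the two derivatives agree. The derivative of the quotient is $\int\eta|v|^{s_0}$, with $v$ as in \eqref{homeo}, times a nonzero factor that depends only on $\beta$ and $r$. Hence the oscillation of $\int\eta|v|^{s_0}$ over $\cg$ is zero for a dense set of $a$. By Lemma \ref{comp} this oscillation is upper semicontinuous in $a$, so it is zero on a residual set. Now let $\eta$ run through the real Fourier basis.

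\emph{Step 2: for each $s\geq2$, the set of $a$ that admit a pair $v_1,v_2$ as in Lemma \ref{rank} is meager.} Let $\mathcal Z\subset\mathcal A\times X^2$ be the set of such triples. By separability, it suffices to show that each $(a_0,v_1,v_2)\in\mathcal Z$ has a neighborhood in $\mathcal Z$ whose projection to $\mathcal A$ is nowhere dense. For $y_j\in Y_{v_j}$, consider in $X$ the equation
$$w+\cl^{-1}\big(\pi_{v_j}w-b|w|^{r-2}w-y_j\big)=0.$$
By \eqref{Green} its left side is $C^1$ in $(a,y_j,w)$. At $(a_0,\pi_{v_j}v_j,v_j)$ the derivative in $w$ is an injective compact perturbation of the identity. The implicit function theorem gives a $C^1$ solution $w_j(a,y_j)$, with $\partial_aw_j[\eta]=\rr_{v_j}(\eta\xi_{v_j})$ at the base point. Every solution $w$ of \eqref{LE} with $(a,w)$ near $(a_0,v_j)$ equals $w_j(a,\pi_{v_j}w)$.

Let $y=(y_1,y_2)$ and $d=\dim Y_{v_1}+\dim Y_{v_2}$. By Lemma \ref{rank} there are real trigonometric polynomials $\eta_i,\chi_i$, $0\leq i\leq d$, for which the matrix $(\cb(\eta_i,\chi_l))$ is invertible. Write $a=a_0+a'+\sum_it_i\eta_i$, with $a'$ in a closed complement of the span of the $\eta_i$. Nearby points of $\mathcal Z$ satisfy
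$$\int\chi_l\big(|w_2(a,y_2)|^s-|w_1(a,y_1)|^s\big)=0,\qquad0\leq l\leq d.$$
The derivative of this system in $t$ at the base point is $s(\cb(\eta_i,\chi_l))$. So its nearby solutions lie on a $C^1$ graph $t=t(a',y)$, with $a'$ and $y$ in small closed balls. The corresponding set of parameters $a$ is closed, because $y$ ranges over a compact set. It has no interior, because for fixed $a'$ the image of a $d$-dimensional ball under $t(a',\cdot)$ has measure zero in $\R^{d+1}$.

\emph{Step 3: conclusion.} By Steps 1 and 2 and induction, for $a$ in a residual set every $P_{s_j}$ is constant on $\cg$. Fix $x\in\R^N$. The largest of the numbers $|v(x+z)|$, $z\in\Z^N$, equals $\lim_j(P_{s_j}v(x))^{1/s_j}$, so it does not depend on $v\in\cg$. Removing it from the sums and repeating, we see that the set of nonzero values $|v(x+z)|$ does not depend on $v$. The function $v\mapsto v(x)$ is continuous on $\cg$ by elliptic regularity, and it takes only countably many values. Hence it is constant on each component. As $x$ is arbitrary, each component is a point. \hfill$\Box$

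\section{\large Proof of the main results}

We assume the hypotheses of Theorem \ref{T2}, and take $\cc$ and $\delta$ from Lemma \ref{sep}(i). For a large integer $\ell$ set
$$R=e^\ell,\qquad\Lambda=\ell\Z^N\cap B(0,R),\qquad k=\#\Lambda,\qquad\kappa=R^\mu/k.$$
Define $\vr>0$ by $r^2\vr^{2r-2}=p\kappa$. Since $\kappa$ is comparable to $\ell^NR^{\mu-N}$, we have $\vr\to0$ as $\ell\to\infty$. For $z\in\Lambda$ put
$$B_z=B(z,\ell/4),\qquad\omega_z(x)=e^{-\alpha|x-z|},\qquad\Omega=\R^N\setminus\bigcup_zB_z,\qquad\omega=\sum_z\omega_z.$$

A constant $M\geq1$ will be fixed at the end. The positive constants $c,C$ are independent of $M$ and $\ell$, while $C_M$ may depend on $M$. All statements hold for $\ell\geq\ell_0(M)$. The symbol $o(1)$ refers to $\ell\to\infty$ with $M$ fixed, uniformly in all other variables. From the definitions and \eqref{Green},
\begin{equation}\label{om}
\omega\leq C,\qquad\omega\leq Ce^{-\alpha\ell/4}\ \mbox{ in }\Omega,\qquad\int|\Gamma(x,y)|\omega(y)dy\leq C\omega(x).
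\end{equation}

Let $A(x,t)=r^{-1}\vr^{-r}G(x,\vr t)$ for $|t|\leq\vr^{-1/2}$. Extend $A$ as a $C^2$ function of $t$ by keeping $A_{tt}/|t|^{r-2}$ constant in $t$ on each remaining half-line. By $(K_5)$, $A_{tt}=(1+o(1))(r-1)b|t|^{r-2}$, and $A(x,0)=A_t(x,0)=0$. Hence the Legendre transform $A^*(x,y)$ of $A(x,\cdot)$ satisfies
\begin{equation}\label{leg}
\partial_y^jA^*=(1+o(1))\,\partial_y^j\Big(\frac1{r'}b^{1-r'}|y|^{r'}\Big),\qquad j=0,1,2,\quad y\neq0.
\end{equation}
If $v\in E$, $|v|\leq\vr^{-1/2}$ and
\begin{equation}\label{RE}
\cl v=\kappa\big(I*A(\cdot,v)\big)A_t(x,v),
\end{equation}
then $u=\vr v$ solves \eqref{CE}.

We treat the density $A(\cdot,v)$ as a separate unknown $\sigma$. Let $\Sigma$ be the convex set of all sums $\sigma=\sum_{z\in\Lambda}\sigma_z$ with
$$0\leq\sigma_z\leq\ell\omega_z,\qquad|\sigma_z|_1\leq M,\qquad\bar\sigma:=\frac1k|\sigma|_1\geq\frac1M.$$
We write $W=W_\sigma=\kappa I*\sigma$.

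\begin{lem}\label{field}
For $\sigma\in\Sigma$ we have
\begin{itemize}
\item[(i)] $c\bar\sigma(1+|x|/R)^{-\mu}\leq W(x)\leq CM$, and $W(x)\leq C(\ell)(1+|x|)^{-\mu}$;
\item[(ii)] $W=W(z)+o(1)$ in $B_z$;
\item[(iii)] $\frac1k\sum_{z\in\Lambda}W(z)\leq C\bar\sigma$.
\end{itemize}
\end{lem}
\begin{proof}
At least half of the mass of $\sigma$ lies in $B(0,2R)$, which gives the lower bound in (i). The last bound in (i) follows from
\begin{equation}\label{one}
I*\sigma_z(x)\leq C\ell(1+|x-z|)^{-\mu}\leq C\ell^{1+\mu}(\ell+|x-z|)^{-\mu}.
\end{equation}
Since $\mu<N$, for $\rho\geq\ell$ and all $x$ we have
\begin{equation}\label{sum}
\kappa\sum_{z\in\Lambda,\ |x-z|\leq\rho}(\ell+|x-z|)^{-\mu}\leq C\Big(\frac\rho R\Big)^{N-\mu},\qquad\kappa\sum_{z\in\Lambda}(\ell+|x-z|)^{-\mu}\leq C.
\end{equation}
By \eqref{one} and \eqref{sum}, the points $z$ with $|x-z|\leq\sqrt R$ contribute $o(1)$ to $W(x)$. For the other points, $I*\sigma_z(x)=(|\sigma_z|_1+o(1))(\ell+|x-z|)^{-\mu}$, because $\sigma_z\leq\ell e^{-\alpha\ell/2}\omega_z^{1/2}$ outside $B(z,\ell)$. Thus
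$$W(x)=\kappa\sum_{z\in\Lambda}|\sigma_z|_1(\ell+|x-z|)^{-\mu}+o(1).$$
With \eqref{sum} this gives $W\leq CM$ and, after summation over $x\in\Lambda$, (iii). When $x$ moves by at most $\ell$, the terms with $|x-z|>\sqrt R$ change by a factor $1+o(1)$, and the other terms have sum $o(1)$. This gives (ii).
\end{proof}

For $h\in L^{r'}$ let $h_z$ and $h_\Omega$ be its products with the indicators of $B_z$ and $\Omega$. Define
$$\ch=\big\{h\in L^{r'}:\ \dist(h_z(\cdot+z),\cc)\leq\delta\ \mbox{ for all }z\in\Lambda,\quad|h|\leq\omega\ \mbox{ in }\Omega\big\}.$$
This set is nonempty. It is weakly sequentially compact, since $\cc$ is compact. Put
$$\Psi(h,\sigma)=\int WA^*\Big(x,\frac hW\Big)dx-\frac12Q^*(h)+\frac\kappa2D(\sigma).$$
We adjust the amplitudes of the bumps by writing $h^\tau=h_\Omega+\sum_z\tau_z^{1/r'}h_z$ for $\tau\in(0,\infty)^\Lambda$. The model for a single bump is the strictly concave function
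$$\psi_z(t)=\frac t{r'}W(z)^{1-r'}\|h_z\|_b^{r'}-\frac12t^{2/r'}Q^*(h_z),\qquad t>0.$$
Its maximum point and maximum value are
\begin{equation}\label{amp}
t_z=\Big(\frac{W(z)^{1-r'}\|h_z\|_b^{r'}}{Q^*(h_z)}\Big)^\gamma,\qquad\psi_z(t_z)=\frac1{2\gamma}W(z)^{1-\gamma}\Big(\frac{\|h_z\|_b^2}{Q^*(h_z)}\Big)^\gamma.
\end{equation}
By Lemma \ref{field}(i) there is $\Theta=\Theta(M)$ such that $2/\Theta\leq t_z\leq\Theta/2$ for all $(h,\sigma)\in\ch\times\Sigma$. We shall minimize
$$\ce(h,\sigma)=\max\big\{\Psi(h^\tau,\sigma):\tau\in[1/\Theta,\Theta]^\Lambda\big\}.$$

\begin{lem}\label{expand}
For $(h,\sigma)\in\ch\times\Sigma$, the function $\Psi(h^\tau,\sigma)$ is strictly concave in $\tau\in[1/\Theta,\Theta]^\Lambda$, and its maximum point satisfies $\tau_z=t_z+o(1)$. For each $z$,
\begin{equation}\label{cell}
\ce(h,\sigma)=\psi_z(t_z)+\ce_z+o(1),
\end{equation}
where $\ce_z$ does not depend on $h_z$. Moreover,
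\begin{equation}\label{total}
\ce(h,\sigma)=\sum_{z\in\Lambda}\psi_z(t_z)+\frac\kappa2D(\sigma)+o(k).
\end{equation}
\end{lem}
\begin{proof}
We have $|h_z|_1\leq C\ell^N$. So \eqref{Green} and \eqref{om} give
$$|Q^*(h_z,h_\Omega)|+\sum_{z'\neq z}|Q^*(h_z,h_{z'})|\leq C\ell^{2N}e^{-\alpha\ell/4}=o(1).$$
By \eqref{leg} and Lemma \ref{field}, the terms of $\Psi(h^\tau,\sigma)$ that contain $h_z$ therefore add up to $\psi_z(\tau_z)+o(1)$. For the same reasons, the Hessian in $\tau$ is $\mathrm{diag}(\psi_z''(\tau_z))$ plus a symmetric matrix whose absolute row sums are $o(1)$. Since $\psi_z''\leq-1/C_M$ on $[1/\Theta,\Theta]$, we obtain the concavity, the location of the maximum point, and \eqref{cell}.

By Lemma \ref{field}(i) and \eqref{om}, the terms that contain only $h_\Omega$ are bounded by
$$C_M\int_\Omega\big((1+|x|/R)^{\mu(r'-1)}\omega^{r'}+\omega^2\big)dx\leq C_Mk\sup_\Omega\omega^{r'-1}=o(k).$$
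This gives \eqref{total}.
\end{proof}

\begin{lem}\label{min}
The functional $\ce$ attains its minimum on $\ch\times\Sigma$ at a point $(h,\sigma)$ such that, for all $z\in\Lambda$,
$$\|h_z\|_b=1,\qquad\dist(h_z(\cdot+z),\cc)=o(1),\qquad\bar\sigma\geq c_1,\qquad W(z)\geq c_1.$$
Here $c_1>0$ is independent of $M$ and $\ell$.
\end{lem}
\begin{proof}
Fix $\ell$. The set $\Sigma$ is weakly sequentially compact in $L^{2N/(2N-\mu)}$. Let $(h_n,\sigma_n)\rightharpoonup(h,\sigma)$ in $\ch\times\Sigma$. Since $0\leq\sigma_n\leq\ell\omega$, we have $W_{\sigma_n}\to W_\sigma$ locally uniformly. The first integrand in $\Psi$ is nonnegative and convex in $h$, so its integral is lower semicontinuous along $(h_n^\tau,\sigma_n)$. So is $D(\sigma)$. Also $Q^*(h_n^\tau)\to Q^*(h^\tau)$, by the local compactness of $\cl^{-1}$ and the bound $|h_n|\leq\omega$ in $\Omega$. Hence $\ce$ is weakly sequentially lower semicontinuous and has a minimizer $(h,\sigma)$.

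Replace one bump $h_z$ by the restriction to $B_z$ of $h^*(\cdot-z)$, where $h^*\in\cc$. By minimality, \eqref{cell} and \eqref{amp},
$$Q^*(h_z)/\|h_z\|_b^2\geq\beta-o(1).$$
The function $h_z(\cdot+z)/\|h_z\|_b$ is within $2\delta$ of $\cc$. By Lemma \ref{sep}(i) its distance from $\cc$ is $o(1)$. We may therefore divide every $h_z$ by its norm without leaving $\ch$. This rescales both $\tau_z$ and $t_z$ by the factor $\|h_z\|_b^{r'}$. The old maximum point thus becomes an interior critical point of the new concave function, so $\ce$ does not change.

Finally, compare $\sigma$ with $\sigma^0=\sum_z\omega_z/|\omega_z|_1$, to which Lemma \ref{field} applies with $M=1$. By \eqref{total}, $\ce(h,\sigma)\leq\ce(h,\sigma^0)\leq Ck$. Using \eqref{total} again, we get $\frac1k\sum_zW(z)^{1-\gamma}\leq C$. Since $\gamma>1$, Jensen's inequality gives $\frac1k\sum_zW(z)\geq c$. Lemma \ref{field}(iii) now bounds $\bar\sigma$ from below, and then Lemma \ref{field}(i) bounds $W(z)$ from below.
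\end{proof}

Let $(h,\sigma)$ be this minimizer and $\tau$ its maximum point. Put $\hat h=h^\tau$ and $v=\cl^{-1}\hat h\in E$. Suppose that $(h_s,\sigma_s)$, $0\leq s\leq\bar s$, is a segment in $\ch\times\Sigma$ that starts at $(h,\sigma)$. Its maximum points $\tau(s)$ tend to $\tau$ as $s\to0$, by uniqueness, and
$$\Psi(h_s^{\tau(s)},\sigma_s)\geq\ce(h,\sigma)\geq\Psi(h^{\tau(s)},\sigma).$$
By Lemma \ref{field}(i) and dominated convergence, $\partial_s\Psi(h_s^\tau,\sigma_s)$ is continuous in $(s,\tau)$. Hence
\begin{equation}\label{VI}
\partial_s\Psi(h_s^\tau,\sigma_s)\big|_{s=0}\geq0.
\end{equation}

\begin{lem}\label{decay}
We have $\hat h=WA_t(x,v)$ and $|v|\leq C_M\omega$ in $\R^N$.
\end{lem}
\begin{proof}
The derivative of $\Psi$ in its first variable is $A_y^*(x,\hat h/W)-v$. By Lemma \ref{min}, all small variations of $h$ supported in $B_z$ are admissible. So \eqref{VI} gives $\hat h=WA_t(x,v)$ in $B_z$. In $\Omega$ it shows that $\hat h$ is the truncation of $WA_t(x,v)$ to $[-\omega,\omega]$. In both regions
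\begin{equation}\label{pt}
|\cl v|=|\hat h|\leq C_M|v|^{r-1}.
\end{equation}
By \eqref{Green} and Young's inequality,
$$|v|_{L^r(B(x,1))}\leq C\sum_{y\in\Z^N}e^{-2\alpha|x-y|}|\hat h|_{L^{r'}(y+[0,1]^N)}\leq C_M.$$
The elements of the compact set $\cc$ have uniformly small tails. So by Lemma \ref{min} and \eqref{om}, for each $\eta>0$ there is $\rho=\rho(\eta,M)$ such that $|v|_{L^r(B(x,1))}\leq\eta$ whenever $\dist(x,\Lambda)\geq\rho$ and $\ell$ is large.

The function $|v|^{r-2}$ is bounded in $L^\gamma(B(x,1))$, and $\gamma>N/2$ because $r<2^*$. Moser's local estimate, applied to \eqref{pt}, yields $|v(x)|\leq C_M|v|_{L^r(B(x,1))}$. In particular $|\hat h|\leq C_M$, so $\lambda=|\hat h/\omega|_\infty$ is finite. By \eqref{om}, $|v|\leq C\lambda\omega$. Using \eqref{pt} separately for $\dist(x,\Lambda)<\rho$ and for $\dist(x,\Lambda)\geq\rho$, we obtain
$$\lambda\leq C_Me^{\alpha\rho}+C_M\eta^{r-2}\lambda.$$
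A small fixed $\eta=\eta(M)$ gives $\lambda\leq C_M$, and so $|v|\leq C_M\omega$. In $\Omega$ we now have $W|A_t(x,v)|\leq C_M\omega^{r-1}<\omega$ by \eqref{om}. The truncation is therefore inactive.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} Let $\varrho=A(\cdot,v)$. We show that $\varrho=\sigma$ for a suitable $M$. Write $\varrho=\sum_z\varrho_z$ with $\varrho_z=\varrho\omega_z/\omega$. By Lemma \ref{decay},
$$0\leq\varrho_z\leq C_M\omega_z\leq\ell\omega_z,\qquad\varrho=(1+o(1))\frac1rb^{1-r'}|\hat h/W|^{r'}.$$
Using \eqref{amp} and Lemmas \ref{field}--\ref{min}, we get
$$|\varrho_z|_1\leq\int_{B_z}\varrho+o(1)=\frac1r\tau_zW(z)^{-r'}+o(1)=\frac1r(\beta W(z))^{-\gamma}+o(1)\leq(\beta c_1)^{-\gamma}.$$
As $c_1$ does not depend on $M$, we can fix $M=\max\{1,2/c_1,(\beta c_1)^{-\gamma}\}$. Then $\sigma+s(\varrho-\sigma)\in\Sigma$ for $0\leq s\leq\frac12$. By Lemma \ref{decay} and Legendre duality,
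$$\partial_W\big[WA^*(x,\hat h/W)\big]=-A(x,v)=-\varrho.$$
So \eqref{VI}, applied to this segment with $h$ fixed, reads
$$0\leq-\kappa D(\varrho,\varrho-\sigma)+\kappa D(\sigma,\varrho-\sigma)=-\kappa D(\varrho-\sigma).$$
Hence $\varrho=\sigma$, and $v$ solves \eqref{RE}.

For large $\ell$ we have $|v|\leq C_M\leq\vr^{-1/2}$. Thus $u_\ell=\vr v$ solves \eqref{CE}, and $|u_\ell|_\infty\to0$. Finally, by Lemma \ref{field}(i) and $\bar\sigma\geq c_1$,
$$J_K(u_\ell)=\frac{\vr^2}2\int W\big(vA_t(x,v)-A(x,v)\big)=\frac{\vr^2}2(r-1+o(1))\int W\sigma\geq c\vr^2k\geq cR^{\frac\mu{r-1}}k^{\frac{r-2}{r-1}},$$
which tends to $+\infty$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} In case (i) take $a=V$, with $r$ and $b$ given by $(K_5)$. In case (ii) take $r=2_\mu^*\in(2,2^*)$ and $a=b=K$. By Proposition \ref{gen} and Baire's theorem, all components of $\cg$ are compact for a dense set of $a\in\mathcal A$. By Lemma \ref{sep}(ii), each such $a$ has an open neighborhood on which $\cg$ has a compact component. The union of these neighborhoods is open and dense, and Theorem \ref{T2} applies at each of its points. \hfill$\Box$

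\end{document}
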